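# A Short Proof of Completeness for Multi-Qutrit Clifford Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Mosca, Ross, van de Wetering and Zhao showed that 18 rewrite rules are complete for $n$-qutrit Clifford circuits, by deriving 380 relations between the components of a normal form. We give a completeness proof that needs no unique normal form and can be checked by hand. It covers every $n\ge 0$, keeps global phases, and uses fifteen rules. Modulo Pauli operators, we rewrite any circuit as two triangular circuits separated by Hadamard and swap gates, and show that such a product can represent the identity only if it rewrites to the empty circuit. The method is Steinberg's for Chevalley groups, carried out here in full from the circuit rules.

## 1 Introduction

Quantum information can be stored in systems with more than two levels, and the stabilizer formalism extends to such systems [6]. The smallest case is the three-level *qutrit*. Its Clifford circuits are built from the gates $H$, $S$ and $CZ$ and the scalar $-\omega$. A set of rewrite rules for these circuits is *complete* if it can transform any circuit into any other circuit with the same matrix.

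Li, Mosca, Ross, van de Wetering and Zhao [7] found a complete set of 18 rules. This paper gives a much shorter proof of their theorem. Figure 1 lists the rules that we need. Adding sound rules preserves completeness, so the others can be ignored.

> **No qutrits**
>
> (R1) $\zeta^6=1$
>
> **One qutrit**
>
> (R2) $H^4=1$
>
> (R3) $S^3=1$
>
> (R4) $(HS^2)^3=\zeta$
>
> (R5) $SS'=S'S$
>
> **Two qutrits**
>
> (R6) $CZ_{12}^3=1$
>
> (R7) $CZ_{12}\,S_1=S_1\,CZ_{12}$
>
> (R8) $CZ_{12}\,H_1^2=H_1^2\,CZ_{12}^2$
>
> (R9) $S_2\,CX_{12}=\omega^2\,CX_{12}\,S_1S_2\,CZ_{12}^2$
>
> (R10) $\sigma_1^2=1$
>
> (R11) $\sigma_1S_1=S_2\sigma_1$
>
> (R12) $\sigma_1H_1=H_2\sigma_1$
>
> **Three qutrits**
>
> (R13) $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$
>
> (R14) $\sigma_1\sigma_2\,CZ_{12}=CZ_{23}\,\sigma_1\sigma_2$
>
> (R15) $CZ_{23}\,CX_{12}=CX_{12}\,CZ_{23}\,CZ_{13}$
>
> **Figure 1.** The rules, with products in matrix order. Subscripts name wires, and a rule may be shifted to any consecutive wires. Here $\zeta=-\omega$, and $\sigma_i$ is the SWAP of wires $i$ and $i+1$. Derived gates are defined in (1).

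The rules in [7] are drawn as circuit diagrams, which were not available to me. I wrote Figure 1, with my own labels, from the formulas in the text of [7] and the rule-by-rule description of the odd-prime version in [1, §1.1]. I have therefore not compared it directly with the drawings. Remark 2.3 shows that conventions of drawing do not affect the result, and everything from Figure 1 onward is proved here.

The qutrit stabilizer ZX-calculus is also complete [13], but its derivations may pass through diagrams that are not circuits. For circuits, the proof in [7] extends Selinger's method for qubits [10]. It builds a unique normal form from six types of boxes, lists 380 relations that move gates through boxes, and derives those relations in a separate supplement. Bian, Li, Ross, van de Wetering and Zhao [1] treat all odd primes. They simplify the method by working modulo Pauli operators, and still need 42 parametrized box relations. Blake [3] obtains a smaller qutrit rule set, whose completeness he deduces from [7]. The theorem of [7] has also been verified in Agda [2].

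Our proof avoids box relations altogether. It is enough to handle circuits that represent the identity, and for this a decomposition need only exist. We never have to make it unique or compute how a gate updates it.

The group-theoretic ideas are classical. Sections 3 and 4 follow Steinberg's method for presenting Chevalley groups [11, §§3, 6], including the usual proof of the Bruhat decomposition, axiomatized by Tits [12]. That decomposition was applied to the synthesis of qubit Clifford circuits in [4, 8]. As in [1], we first factor out the Pauli group. The contribution here is that the circuit rules yield the input to Steinberg's argument in a few lines. The only result we quote is the standard presentation of the symmetric group.

Section 2 treats wire permutations and Pauli operators. Section 3 proves the decomposition, Section 4 deduces completeness, and Section 5 concludes.

## 2 Preliminaries

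In any group, we write $g\bullet x=gxg^{-1}$.

### 2.1 Clifford Circuits and Wire Permutations

Let $\omega=e^{2\pi i/3}$ and $\zeta=-\omega$. For $x,y\in\mathbb Z_3$, the gates of [7] are
$$
H|x\rangle=\frac1{\omega^2-\omega}\sum_{z\in\mathbb Z_3}\omega^{xz}|z\rangle,\qquad S|x\rangle=\omega^{(x+1)^2}|x\rangle,\qquad CZ|x,y\rangle=\omega^{xy}|x,y\rangle .
$$
An *$n$-qutrit Clifford circuit* is a word in $\zeta$, $H_i$, $S_i$ $(1\le i\le n)$ and $CZ_{i,i+1}$ $(1\le i<n)$. As in [7], the *spatial relations* are always available: $\zeta$ is central, and gates on disjoint wires commute. We use the following abbreviations and their shifts to other wires:
$$
\begin{gathered}
\omega=\zeta^4,\qquad S'=H^2SH^2,\qquad CX_{12}=H_2^3\,CZ_{12}\,H_2,\\
\sigma_1=\zeta^3(H_1H_2\,CZ_{12})^3,\qquad CZ_{13}=\sigma_2\,CZ_{12}\,\sigma_2 .
\end{gathered}\tag{1}
$$

The rules of Figure 1 are *sound*, that is, true as matrix equations. Indeed, summing roots of unity gives $H^2|x\rangle=-|{-x}\rangle$, $CX_{12}|x,y\rangle=|x,x+y\rangle$ and $\sigma_1|x,y\rangle=|y,x\rangle$. Every rule except (R4) can then be read off on basis states. Rule (R4) holds because $HS^2$ is unitary with trace $0$ and determinant $\zeta$, so its characteristic polynomial is $\lambda^3-\zeta$.

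Let $G_n$ be the monoid of $n$-qutrit circuits modulo Figure 1 and the spatial relations. Its generators have finite order, so it is a group. Completeness says that the homomorphism sending an element of $G_n$ to its matrix is injective. All equations in the rest of this section are in $G_n$.

We use Moore's theorem [9]: the symmetric group $\mathrm{Sym}(n)$ is presented by the transpositions $s_i=(i\;\,i{+}1)$ with the relations $s_i^2=1$, $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$, and $s_is_j=s_js_i$ for $|i-j|\ge2$.

**Lemma 2.1.** *The assignment $s_i\mapsto\sigma_i$ extends to a homomorphism $\pi\mapsto\sigma_\pi$ from $\mathrm{Sym}(n)$ to $G_n$. There are elements $CZ_{ij}=CZ_{ji}$ for all $i\neq j$, agreeing with those already named, such that*
$$
\sigma_\pi\bullet H_i=H_{\pi(i)},\qquad \sigma_\pi\bullet S_i=S_{\pi(i)},\qquad \sigma_\pi\bullet CZ_{ij}=CZ_{\pi(i)\pi(j)} .
$$

*Proof.* The homomorphism exists by (R10), (R13) and the spatial relations. The formulas for $H$ and $S$ follow from (R10)–(R12) and the spatial relations.

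By (1), $\sigma_1$ commutes with $H_1H_2\,CZ_{12}$. It also commutes with $H_1H_2$, and hence with $CZ_{12}$. So do $\sigma_3,\dots,\sigma_{n-1}$. Since $s_1,s_3,\dots,s_{n-1}$ generate the stabilizer of the set $\{1,2\}$, the element $\sigma_\pi\bullet CZ_{12}$ depends only on $\{\pi(1),\pi(2)\}$. Call it $CZ_{\pi(1)\pi(2)}$. By (R14) and induction on $i$, this agrees with the generator $CZ_{i,i+1}$. ∎

Put $CX_{ij}=H_j^{-1}CZ_{ij}H_j$. By Lemma 2.1, the spatial relations, (R2)–(R9) and (R15) hold on arbitrary distinct wires, in any order. Put $K_i=H_i^2$. By (R2), (R6) and (R8), conjugation by $K_i$ exchanges $S_i$ with $S_i'$, and inverts every $CZ$ and $CX$ gate that touches wire $i$.

**Lemma 2.2.** *The gates $S_i$, $S_i'$ and $CZ_{jk}$ all commute with one another.*

*Proof.* By (R7) and its conjugate by $K_i$, the gate $CZ_{ij}$ commutes with $S_i$ and $S_i'$. Given (R5) and the spatial relations, it remains to treat two $CZ$ gates that share one wire. By (R15),
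$$
CX_{12}^{-1}\,CZ_{23}\,CX_{12}=CZ_{23}\,CZ_{13}.
$$
Conjugation by $K_3$ inverts the left side and each factor on the right. Hence $(CZ_{23}CZ_{13})^{-1}=CZ_{23}^{-1}CZ_{13}^{-1}$, so the two factors commute. ∎

**Remark 2.3.** The following changes to Figure 1 give the same group $G_n$.

- Given the order rules, gates may be moved across an equality sign, and a rule may be conjugated by Hadamard gates. This covers the forms of (R9) and (R15) with $CX^{-1}$ or $S'$.
- The wires in (R7)–(R9) and (R15) may be permuted, since Lemma 2.1 does not use these rules. This covers the forms with the upside-down gate $XC=CX_{21}$.
- The diagonal gates on the right of (R9) and (R15) may be reordered, since the proof of Lemma 2.2 works for any order.
- One may define $\sigma_1$ as $\zeta^3(CZ_{12}H_1H_2)^3$. The proof of Lemma 2.1 again shows that it commutes with $CZ_{12}$, so it equals the word in (1).

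### 2.2 The Pauli Subgroup and Tableaus

On each wire, put $Z=SS'^{-1}$ and $X=H^{-1}ZH$. Their matrices are the Pauli operators $|x\rangle\mapsto\omega^x|x\rangle$ and $|x\rangle\mapsto|x+1\rangle$.

**Lemma 2.4.** *We have $X^3=Z^3=1$ and $ZX=\omega XZ$. Moreover,*
$$
\begin{aligned}
H\bullet X&=Z, & S\bullet X&=XZ^{-1}, & CZ_{ij}\bullet X_j&=X_jZ_i,\\
H\bullet Z&=X^{-1}, & S\bullet Z&=Z, & CZ_{ij}\bullet Z_j&=Z_j .
\end{aligned}
$$

*Proof.* Lemma 2.2 and (R3) give $Z^3=X^3=1$, and show that $S$ and $CZ$ commute with $Z$. The equation $H\bullet X=Z$ is the definition of $X$. Since $K\bullet Z=Z^{-1}$, we also get $H\bullet Z=H^{-1}\bullet Z^{-1}=X^{-1}$.

Write (R4) as
$$
HS^{-1}H=\zeta\,SH^{-1}S. \tag{2}
$$
Conjugating (2) by $K$ replaces $S$ with $S'=Z^{-1}S$. Using $HZ=X^{-1}H$ and $H^{-1}Z^{-1}=X^{-1}H^{-1}$, the result reads
$$
X^{-1}\,HS^{-1}H=\zeta\,Z^{-1}SX^{-1}\,H^{-1}S .
$$
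Substituting (2) on the left and cancelling gives $X^{-1}S=Z^{-1}SX^{-1}$. This is $S\bullet X=XZ^{-1}$.

Next let $M=HS^{-1}$, so that $M^3=\zeta$, $M\bullet Z^{-1}=X$ and $M\bullet X=ZX^{-1}$. Multiplying (2) on the right by $K$ gives $H\bullet S^{-1}=\zeta SHS'$. Thus $\zeta HS'S=\zeta MZ^{-1}$ is conjugate to $S^{-1}$, and
$$
1=(\zeta MZ^{-1})^3=\zeta^3\,(M\bullet Z^{-1})(M^2\bullet Z^{-1})(M^3\bullet Z^{-1})\,M^3=\omega\,XZX^{-1}Z^{-1}.
$$
This is $ZX=\omega XZ$.

Finally, (R9) and its conjugate by $K_iK_j$ are
$$
CX_{ij}^{-1}\bullet S_j=\omega^2S_iS_j\,CZ_{ij}^2,\qquad CX_{ij}^{-1}\bullet S'_j=\omega^2S'_iS'_j\,CZ_{ij}^2 .
$$
The first times the inverse of the second is $CX_{ij}^{-1}\bullet Z_j=Z_iZ_j$. Conjugating by $H_j$ gives $CZ_{ij}^{-1}\bullet X_j^{-1}=Z_iX_j^{-1}$, which is equivalent to $CZ_{ij}\bullet X_j=X_jZ_i$. ∎

**Corollary 2.5.** *The subgroup $P_n$ generated by $\zeta$ and all $X_i$, $Z_i$ is normal in $G_n$, and distinct elements of $P_n$ have distinct matrices.*

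*Proof.* Lemma 2.4 gives normality. It also lets us write each element of $P_n$ as $\zeta^t\prod_iX_i^{a_i}Z_i^{b_i}$ with $t\in\mathbb Z_6$ and $a_i,b_i\in\mathbb Z_3$. The matrix determines these exponents. ∎

The quotient $\Gamma_n=G_n/P_n$ acts by conjugation on the vector space $V=P_n/\langle\zeta\rangle\cong\mathbb Z_3^{2n}$. We write this action as
$$
\tau:\Gamma_n\to GL(V)
$$
and call $\tau(g)$ the *tableau* of $g$. Let $v_i$ and $v_{-i}$ be the classes of $Z_i$ and $X_i$. These form a basis of $V$, and Lemma 2.4 gives
$$
\begin{aligned}
\tau(H_i)&:\ v_{-i}\mapsto v_i,\quad v_i\mapsto-v_{-i},\\
\tau(S_i)&:\ v_{-i}\mapsto v_{-i}-v_i,\\
\tau(CZ_{ij})&:\ v_{-i}\mapsto v_{-i}+v_j,\quad v_{-j}\mapsto v_{-j}+v_i .
\end{aligned}\tag{3}
$$
Basis vectors not shown are fixed.

## 3 A Decomposition of Multi-Qutrit Clifford Circuits

In this section $n\ge1$ and all equations are in $\Gamma_n$. There $\zeta=1$ and $S_i'=S_i$, so $K_i$ commutes with $S_i$.

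**Intuitions.** Hadamard and swap gates permute the basis of $V$ up to sign. The gates $S$ and $CZ$, and their conjugates by Hadamards, act as elementary row operations. Gaussian elimination writes an invertible matrix as a monomial matrix between two unitriangular ones. We show that the rules do the same for circuits. Two facts suffice: triangular gates commute up to gates further from the diagonal (Lemma 3.4), and an elementary gate can be traded for gates on the opposite side of the diagonal (Lemma 3.6).

**Technical details.** We begin by naming the elementary gates.

**Definition 3.1.** A *label* is an element $a$ of $\{\pm1,\dots,\pm n\}$, and its *wire* is $|a|$. A *root* is an unordered pair $\alpha=\{a,b\}$ of labels with $a\ne-b$, where $a=b$ is allowed. Its *opposite* is $-\alpha=\{-a,-b\}$.

For positive labels, put $x_{ii}=S_i$ and $x_{ij}=CZ_{ij}$ when $i\neq j$. In general, $x_\alpha=x_{ab}$ is obtained by conjugating $x_{|a||b|}$ by one $H$ on each wire that has a negative label in $\alpha$. Let
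$$
U_\alpha=U_{ab}=\{1,x_\alpha,x_\alpha^{-1}\}
$$
be the subgroup that it generates. Let $N$ be the subgroup generated by all $H_i$ and $\sigma_i$.

For example, $U_{i,-j}$ is generated by $CX_{ij}$.

For $\nu\in N$ we have $\tau(\nu)v_a=\pm v_{\nu(a)}$, where $a\mapsto\nu(a)$ is a permutation of the labels with $\nu(-a)=-\nu(a)$. The gate $H_i$ exchanges $i$ and $-i$, and $\sigma_\pi$ sends $\pm i$ to $\pm\pi(i)$. So every permutation of the labels that commutes with negation comes from $N$.

**Lemma 3.2.** *For every $\nu\in N$ and every root $\alpha$, we have $\nu\bullet U_\alpha=U_{\nu(\alpha)}$.*

*Proof.* For $\nu=\sigma_i$, this follows from Lemma 2.1. Let $\nu=H_i$. If $\alpha$ does not involve wire $i$, use the spatial relations. If $i\in\alpha$, use the definition of $x_\alpha$. If $-i\in\alpha$, use that $K_i$ fixes $S_i$ and inverts $CZ_{ij}$. ∎

**Definition 3.3.** The *height* of a label is $h(\pm i)=\pm(i-\tfrac12)$, for $i>0$. The height of a root $\alpha=\{a,b\}$ is the nonzero integer $h(\alpha)=h(a)+h(b)$. A root is *positive* if its height is positive. For $k\geq 1$, let $U^{(k)}$ be the subgroup generated by all $U_\alpha$ with $h(\alpha)\ge k$, and put $U=U^{(1)}$.

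Note that $U^{(2n)}$ is trivial, and that a root is positive exactly when its label of largest absolute value is positive.

**Lemma 3.4.** *If $\alpha$ and $\beta$ are positive roots, then $U_\alpha$ and $U_\beta$ have generators whose commutator lies in $U^{(h(\alpha)+h(\beta))}$.*

*Proof.* Suppose first that no label of $\alpha$ is the negative of a label of $\beta$. Then some element of $N$ makes all their labels positive, so $U_\alpha$ and $U_\beta$ commute by Lemmas 3.2 and 2.2.

Otherwise, write $\alpha=\{a,-b\}$ and $\beta=\{b,c\}$. Since these are roots, $a\neq b$ and $c\ne-b$. Since $h(a)+h(c)=h(\alpha)+h(\beta)>0$, we also have $a\ne-c$. Hence two of $a,b,c$ share a wire only if $a=-b$, $c=b$ or $c=a$, and at most one of these holds. Exchanging $\alpha$ and $\beta$ turns the first possibility into the second. We may therefore assume that an element of $N$ carries $(a,b,c)$ to $(1,2,3)$, $(1,2,2)$ or $(1,2,1)$.

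Let $t=CX_{12}$, which generates $U_{1,-2}$. The three cases are governed by
$$
t^{-1}\,CZ_{23}\,t=CZ_{23}\cdot CZ_{13},\qquad t^{-1}S_2\,t=S_2\cdot S_1CZ_{12}^{-1},\qquad t^{-1}\,CZ_{12}\,t=CZ_{12}\cdot S_1. \tag{4}
$$
The first two equations are (R15) and (R9). To obtain the third, conjugate the second by $K_2$, which gives $tS_2t^{-1}=S_2S_1CZ_{12}$. As $t$ commutes with $S_1$,
$$
S_2=t^{-1}(S_2S_1CZ_{12})\,t=(S_2S_1CZ_{12}^{-1})\,S_1\,(t^{-1}CZ_{12}\,t),
$$
and the third equation follows from $S_1^{-2}=S_1$.

Conjugating (4) back by Lemma 3.2, we get a commutator in $U_{ac}$ in the first and third cases, and in $U_{aa}U_{ac}$ in the second. The root $\{a,c\}$ has height $h(\alpha)+h(\beta)$. In the second case $c=b$, so $\{a,a\}$ has height $2h(\alpha)+h(\beta)$. ∎

**Corollary 3.5.** *Each $U^{(k)}$ is normal in $U$, and $U^{(k)}/U^{(k+1)}$ is abelian.*

*Proof.* Use downward induction from $k=2n$. If $U^{(k+1)}$ is normal in $U$, then $U^{(k)}/U^{(k+1)}$ is central in $U/U^{(k+1)}$ by Lemma 3.4. Both claims follow. ∎

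**Lemma 3.6.** *For every root $\alpha$, we have $U_\alpha\subseteq U_{-\alpha}\,N\,U_{-\alpha}$.*

*Proof.* By Lemma 3.2, we may assume that $\alpha=\{1,1\}$ or $\alpha=\{1,2\}$. Let $(m,x)$ be $(H_1,S_1^{-1})$ or $(H_1H_2,CZ_{12})$, respectively. Then $(mx)^3\in N$, by (R4) or by the definition of $\sigma_1$. Hence
$$
(m\bullet x)(m^2\bullet x)(m^3\bullet x)=(mx)^3m^{-3}\in N .
$$
Since $m(\alpha)=-\alpha$, the outer factors lie in $U_{-\alpha}$ and the middle factor generates $U_\alpha$. So $U_{-\alpha}NU_{-\alpha}$ contains a generator of $U_\alpha$. It also contains $1$ and is closed under inversion. ∎

**Proposition 3.7.** $\Gamma_n=UNU$.

*Proof.* The group $\Gamma_n$ is generated as a monoid by $U$ together with $H_1,\sigma_1,\dots,\sigma_{n-1}$. The set $UNU$ contains $1$ and is closed under multiplication by $U$ on both sides. It therefore suffices to show that
$$
wU\nu\subseteq UNU\qquad\text{for } w\in\{H_1,\sigma_1,\dots,\sigma_{n-1}\}\text{ and }\nu\in N .
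$$

Let $\alpha=\{1,1\}$ if $w=H_1$, and $\alpha=\{i+1,-i\}$ if $w=\sigma_i$. Then $h(\alpha)=1$ and $w(\alpha)=-\alpha$. By looking at the label of largest absolute value, we see that $w$ keeps every other positive root positive.

Let $R$ be generated by the $U_\beta$ with $\beta$ positive and $\beta\neq\alpha$. Then $wR\subseteq Uw$ by Lemma 3.2. Also $U=RU_\alpha$, because $R\supseteq U^{(2)}$ and $U/U^{(2)}$ is abelian. So we only need to show that $wU_\alpha\nu\subseteq UNU$.

Let $\gamma=\nu^{-1}(\alpha)$. If $\gamma$ is positive, then $wU_\alpha\nu=w\nu\,U_\gamma\subseteq NU$. Otherwise $-\gamma$ is positive, and Lemmas 3.6 and 3.2 give
$$
wU_\alpha\nu\ \subseteq\ w\,U_{-\alpha}NU_{-\alpha}\,\nu\ =\ U_\alpha\,(wN\nu)\,U_{-\gamma}\ \subseteq\ UNU. \qquad ∎
$$

## 4 Completeness for Multi-Qutrit Clifford Circuits

**Overview.** Elements of $N$ and of $U$ can be recovered from their tableaus. Proposition 3.7 extends this to all of $\Gamma_n$, and Corollary 2.5 then restores the Pauli operators and global phases.

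**Technical details.** Give $v_a$ the height $h(a)$, and order the basis of $V$ by height.

**Lemma 4.1.** *The tableaus of elements of $N$ are monomial, and $\tau$ is injective on $N$.*

*Proof.* The first claim was noted before Lemma 3.2. By Lemma 2.1, each $\nu\in N$ can be written as $H_1^{k_1}\cdots H_n^{k_n}\sigma_\pi$ with $k_i\in\mathbb Z_4$. Suppose that $\tau(\nu)=1$. Since $\tau(\nu)$ sends the plane $\langle v_i,v_{-i}\rangle$ to $\langle v_{\pi(i)},v_{-\pi(i)}\rangle$, the permutation $\pi$ is trivial. Since $\tau(H_i)$ has order $4$ on its plane, every $k_i$ is $0$. ∎

**Lemma 4.2.** *The tableaus of elements of $U$ are unitriangular, and $\tau$ is injective on $U$.*

*Proof.* For a root $\alpha=\{a,b\}$, put $D_\alpha=\tau(x_\alpha)-1$. By (3), $D_\alpha$ sends $v_{-a}$ to $\pm v_b$ and $v_{-b}$ to $\pm v_a$, and kills all other basis vectors. So it raises heights by exactly $h(\alpha)$. This proves the first claim.

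Suppose that $u\in U^{(k)}$ and $\tau(u)=1$. By Corollary 3.5,
$$
u=\Big(\prod_{h(\alpha)=k}x_\alpha^{m_\alpha}\Big)\,u'\qquad\text{with } m_\alpha\in\mathbb Z_3,\quad u'\in U^{(k+1)} .
$$
The part of $\tau(u)$ that raises heights by exactly $k$ is $\sum m_\alpha D_\alpha$, so this sum vanishes. Distinct $D_\alpha$ have their nonzero entries in disjoint positions. Hence every $m_\alpha$ is $0$, and $u\in U^{(k+1)}$. Repeating this step gives $u\in U^{(2n)}=\{1\}$. ∎

**Proposition 4.3.** *The homomorphism $\tau$ is injective on $\Gamma_n$.*

*Proof.* The group $\Gamma_0$ is trivial, so let $n\geq1$. Suppose that $\tau(g)=1$, and use Proposition 3.7 to write $g=u\nu u'$ with $u,u'\in U$ and $\nu\in N$. Then $\tau(\nu)=\tau(u^{-1}u'^{-1})$ is both monomial and unitriangular, so it is the identity. Lemma 4.1 gives $\nu=1$. Thus $g\in U$, and Lemma 4.2 gives $g=1$. ∎

**Theorem 4.4.** *For every $n\ge0$, two $n$-qutrit Clifford circuits with the same matrix can be rewritten into each other using Figure 1 and the spatial relations. Consequently, every sound rule set that contains these rules, in any of the forms of Remark 2.3, is complete.*

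*Proof.* Let $g\in G_n$ have the identity matrix. For each $p\in P_n$, the elements $g\bullet p$ and $p$ of $P_n$ have the same matrix, so they are equal by Corollary 2.5. The image of $g$ in $\Gamma_n$ therefore has trivial tableau, and $g\in P_n$ by Proposition 4.3. Applying Corollary 2.5 once more gives $g=1$. ∎

With the rules of [7] read as in Figure 1, this is the completeness theorem of that paper.

## 5 Conclusion

We have proved exact completeness for qutrit Clifford circuits without normal boxes or a termination argument. The circuit calculations are confined to Lemmas 2.1, 2.2, 2.4 and 3.6 and the three equations (4). They take the place of the 380 box relations of [7] and their derivations.

Dimension three enters in the explicit calculations and in Lemma 3.6, where we use that $U_\alpha$ consists of $1$, a generator and its inverse. For a larger odd prime, one would add the multiplier gates to $N$. This seems likely to shorten the proof in [1] as well, but it is not carried out here. We also make no claim that Figure 1 is minimal.
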